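\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{{\mathbb R}}

\title[Uniqueness of singular self-similar solutions]
{A short proof of the uniqueness of singular self-similar solutions
of a semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Quittner's uniqueness theorem
for unbounded positive radial self-similar profiles of
$u_t-\Delta u=u^p$, $p\geq(n+2)/(n-2)$.
One argument covers forward and backward profiles and includes the
critical exponent. No a priori estimate of the singularity is needed.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

This note concerns positive radial self-similar solutions of
$$
u_t-\Delta u=u^p,\qquad x\in\R^n\setminus\{0\},
$$
where $n\geq3$ and $p\geq p_S:=(n+2)/(n-2)$.
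(For $n\leq2$ one has $p_S=\infty$, and the range is empty.)
The forward solutions $t^{-1/(p-1)}w(|x|/\sqrt t)$ and the backward
solutions $(T-t)^{-1/(p-1)}w(|x|/\sqrt{T-t})$ are described by the equation
\begin{equation} \label{eqw}
w''+\Bigl(\frac{n-1}r+\sigma\frac r2\Bigr)w'+\frac\sigma{p-1}w+w^p=0,
\qquad r>0,
\end{equation}
with $\sigma=1$ and $\sigma=-1$, respectively. Put
$$
\alpha:=\frac2{p-1},\qquad m:=n-2-\alpha,\qquad L:=(\alpha m)^{1/(p-1)}.
$$
Then $m\geq\alpha$, with equality exactly when $p=p_S$, and
$$
U_*(r):=Lr^{-\alpha}
$$
solves \eqref{eqw} for both values of $\sigma$.

The function $U_*$ also solves the stationary equation, which is
\eqref{eqw} with $\sigma=0$. Serrin and Zou \cite{SZ94} showed that for
$p>p_S$ that equation has no other unbounded positive solution.
The corresponding statement for $\sigma=-1$ is due to Mizoguchi
\cite[Theorem~1.2]{Mi10}; see also the earlier result of Matano and Merle
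\cite[Proposition~A.1]{MM04}. Quittner \cite{Q18} added the case $\sigma=1$
and, under a restriction on the intersections with $U_*$, the case $p=p_S$.
For $\sigma=1$ this restriction cannot be dropped: Naito
\cite[Theorem~1.2]{Nai26} has recently found infinitely many singular
positive solutions when $p=p_S$. Isolated singularities of backward profiles
without radial symmetry are studied by Xu and Yang \cite{XY26}.

Our purpose is to give a simpler proof of Quittner's result, which reads
as follows.

\begin{theorem}[Quittner \cite{Q18}] \label{thm-uniq}
Suppose that $p\geq p_S$, $\sigma\in\{1,-1\}$, and that $w$ is an unbounded
positive solution of \eqref{eqw}. In the case $p=p_S$, suppose in addition
that $w-U_*$ changes sign only finitely many times. Then $w\equiv U_*$.
\end{theorem}

The proof in \cite{Q18} follows the scheme of \cite{SZ94}.
It bounds $v:=r^\alpha w$, $rv'$ and $r^2v''$ near the origin by rescaling,
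a doubling lemma and a Liouville theorem. It then shows that $rv'\to0$ and
that $v$ tends to $0$ or $L$, with a separate and more delicate argument for
$p=p_S$, and examines each of the two limits. For $\sigma=-1$ it takes the
case $p>p_S$ from \cite{Mi10,MM04} and the bound at infinity from
\cite{Mi09}.

We use only the sign of $v-L$, so that neither the a priori bounds nor the
existence of a limit has to be established. If $p>p_S$, this sign is constant
near the origin (Lemma~\ref{lem-osc}); if $p=p_S$, this is the hypothesis.
From there on the two cases are identical: the sign must be negative
(Lemma~\ref{lem-sign}), and then $w$ is bounded near the origin
(Lemma~\ref{lem-decay}). Lemmas~\ref{lem-osc} and~\ref{lem-sign} also apply,
as they stand, to the backward equation at infinity.
The only fact about differential equations that we use without proof is
uniqueness for the initial value problem.

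The individual tools are classical. The logarithmic change of variables
\cite{Fow31} and the energy in Lemma~\ref{lem-osc} are standard in this
subject, cf.~\cite{SZ94,Q18,Nai26}. Lemma~\ref{lem-sign} adapts two familiar
arguments for positive radial supersolutions: the proof of their
monotonicity, and the integration of $y'/f(y)$ for superlinear $f$;
cf.~\cite{NS86}. Lemma~\ref{lem-decay} is a variant of the known fact that
$w$ is bounded near the origin if $v\to0$, see \cite{SZ94,Q18,XY26,Nai26}.
Its proof is closest to that of \cite[Lemma~4.3]{Nai26}, where the
monotonicity of $v$ is also turned into a first order inequality and a rough
bound is then improved. What is new here is the way these tools are combined.

\section{Proof of Theorem~\ref{thm-uniq}} \label{sec-proof}

In the first two lemmas, $\lambda$ and $s_0$ are positive constants,
$a$ is continuous on $[s_0,\infty)$, and $y$ is a positive solution of
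\begin{equation} \label{eqy}
y''-a(s)y'+f(y)=0,\quad s\geq s_0,
\qquad\hbox{where }\ f(\xi):=\xi^p-\lambda^{p-1}\xi.
\end{equation}
For $\xi>0$ the sign of $f(\xi)$ is that of $\xi-\lambda$, and $f'>0$ on
$[\lambda,\infty)$. If $y\not\equiv\lambda$, then all zeros of $y-\lambda$
are simple, by uniqueness for the initial value problem. In particular,
each of them is a sign change, and they have no finite accumulation point.

\begin{lemma} \label{lem-osc}
If $a\geq a_0$ for some constant $a_0>0$ and $y\not\equiv\lambda$,
then $y-\lambda$ has finitely many zeros.
\end{lemma}

\begin{proof}
Put $F(\xi):=\int_\lambda^\xi f$ and $E:=\frac12y'^2+F(y)$.
Then $E'=ay'^2\geq a_0y'^2$.
If the claim fails, there are $b_1<b_2<\dots$ with $y(b_k)=\lambda$ and
$y'(b_k)<0$. Since $y'(b_k)^2=2E(b_k)$, we have $|y'(b_k)|\geq|y'(b_1)|$.
Let $c_k\in(b_k,b_{k+1})$ be the first zero of $y'$ after $b_k$.
On $[b_k,c_k]$ we have $y'\leq0$ and $0<y\leq\lambda$, hence
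$y''\leq-f(y)\leq\lambda^p$. Therefore
$$
E(c_k)-E(b_k)\geq\frac{a_0}{\lambda^p}\int_{b_k}^{c_k}y'^2y''\,ds
=\frac{a_0}{3\lambda^p}|y'(b_k)|^3
\geq\frac{a_0}{3\lambda^p}|y'(b_1)|^3>0.
$$
As $E$ is nondecreasing, it follows that $E(c_k)\to\infty$.
This is impossible, because $E(c_k)=F(y(c_k))\leq F(0)$.
\end{proof}

\begin{lemma} \label{lem-sign}
If $-e^{-2s}\leq a(s)\leq s$ and $y(s)\neq\lambda$ for all $s\geq s_0$,
then $y<\lambda$ and $y'\leq0$ on $[s_0,\infty)$.
\end{lemma}

\begin{proof}
The positive function $h:=|y-\lambda|$ satisfies $h''-ah'=-|f(y)|\leq0$.
If $h'(s_1)<0$ for some $s_1\geq s_0$, then
$$
h'(s)\leq h'(s_1)\exp\Bigl(\int_{s_1}^s a\Bigr)\leq e^{-1}h'(s_1)<0,
\qquad s\geq s_1,
$$
and $h$ could not stay positive. Thus $h'\geq0$, and it remains to exclude
the case $y>\lambda$, $y'\geq0$.

In that case the function $z:=y'/f(y)$ is nonnegative and, since $p>1$,
$$
\int_{s_0}^\infty z\,ds\leq\int_{y(s_0)}^\infty\frac{d\xi}{f(\xi)}<\infty.
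$$
By \eqref{eqy} we have $z'=az-1-f'(y)z^2\leq sz-1$, so that
$$
\Bigl(\frac zs\Bigr)'\leq\frac{z'}s\leq z-\frac1s.
$$
Integration gives $z(s)/s\to-\infty$ as $s\to\infty$, contrary to $z\geq0$.
\end{proof}

For a solution $w$ of \eqref{eqw}, the substitution
$y(s)=r^\alpha w(r)$, $s=-\log r$, leads to
\begin{equation} \label{eqEF}
y''-\Bigl(m-\alpha+\frac\sigma2e^{-2s}\Bigr)y'+y^p-\alpha my=0.
\end{equation}
This is \eqref{eqy} with $\lambda=L$ and
$a(s)=m-\alpha+\frac\sigma2e^{-2s}$.

\begin{lemma} \label{lem-decay}
Let $\sigma\in\{1,-1\}$ and let $y$ solve \eqref{eqEF}, with $0<y<L$ and
$y'\leq0$ on $[s_0,\infty)$. Then $e^{\alpha s}y(s)$ is bounded on
$[s_0,\infty)$.
\end{lemma}

\begin{proof}
Put $\psi:=y'+\alpha y-\frac1my^p-\frac12e^{-2s}y$. From \eqref{eqEF} we get
$$
\psi'-m\psi=\Bigl(1+\frac m2\Bigr)e^{-2s}y
-\Bigl(\frac pm\,y^{p-1}+\frac{1-\sigma}2\,e^{-2s}\Bigr)y'\geq0.
$$
Thus $e^{-ms}\psi$ is nondecreasing. It is also bounded above by
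$\alpha Le^{-ms}$, which tends to zero. Hence $\psi\leq0$, that is,
\begin{equation} \label{logy}
(\log y)'\leq-\alpha+\frac1m\,y^{p-1}+\frac12e^{-2s}.
\end{equation}
Since $y^{p-1}\leq y(s_0)^{p-1}<\alpha m$, integrating \eqref{logy} shows
that $y$ decays exponentially. So $y^{p-1}$ is integrable on $[s_0,\infty)$,
and integrating \eqref{logy} once more gives $\log y\leq-\alpha s+C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-uniq}]
Suppose that $w\not\equiv U_*$. We reach a contradiction by showing that $w$
is bounded both as $r\to0$ and as $r\to\infty$.

(i) \emph{The origin.}
Let $y(s):=e^{-\alpha s}w(e^{-s})$. This function solves \eqref{eqEF} and, by
uniqueness for the initial value problem, is not identically $L$ on any
interval. The difference $y-L$ has no zeros for large $s$.
If $p>p_S$, this follows from Lemma~\ref{lem-osc}, because
$a(s)\to m-\alpha>0$. If $p=p_S$, it follows from the hypothesis, because
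every zero is a sign change. In both cases $-e^{-2s}\leq a(s)\leq s$ for
large $s$. Lemmas~\ref{lem-sign} and~\ref{lem-decay}, with $s_0$ large, now
show that $w(e^{-s})=e^{\alpha s}y(s)$ is bounded as $s\to\infty$.

(ii) \emph{Infinity.}
If $\sigma=1$, then
$$
\Bigl(\frac{w'^2}2+\frac{w^2}{2(p-1)}+\frac{w^{p+1}}{p+1}\Bigr)'
=-\Bigl(\frac{n-1}r+\frac r2\Bigr)w'^2\leq0,
$$
so $w$ is bounded on $[1,\infty)$.
If $\sigma=-1$, then \eqref{eqw} is itself of the form \eqref{eqy}, with
$$
s=r,\qquad y=w,\qquad \lambda=(p-1)^{-1/(p-1)},\qquad
a(r)=\frac r2-\frac{n-1}r.
$$
Here $1\leq a(r)\leq r$ for large $r$. By Lemmas~\ref{lem-osc}
and~\ref{lem-sign}, either $w\equiv\lambda$ or $w(r)<\lambda$ for all large
$r$. In either case $w$ is bounded on $[1,\infty)$.
\end{proof}

\end{document}
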